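\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{ConjR}{Conjecture R}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmAp}{Theorem A$'$}
\newtheorem{Prop}[subsubsection]{Proposition}
\newtheorem{Lemm}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{fact}[subsubsection]{Fact}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\Lr}{L_{\mathrm{rings}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Existential theories of tamely ramified fields]{A short proof of Kartas's theorem on tamely ramified fields}
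\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kartas derived from log-resolution an \textit{existential} Ax-Kochen/Ershov principle for henselian fields which are tamely ramified over an excellent discrete valuation ring. We give a short proof of this theorem in its full generality. One application of the classical Hensel's Lemma embeds the field generated by a solution into a saturated extension of the target field. No \'etale neighborhoods, induction on dimension or density of rational points are needed. The conclusion is obtained in the language of \textit{valued} fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Since the work of Ax-Kochen \cite{AK} and Ershov \cite{Ershov}, the standard way to study a henselian field has been to reduce questions about it to its residue field and value group. In positive residue characteristic, several such reductions for \textit{existential} sentences with parameters have been obtained from resolution of singularities:
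\begin{itemize}
\item In equal characteristic, Denef-Schoutens \cite{DS} used resolution to decide the existential theory of $\F_p(\!(t)\!)$ with a constant for $t$. Anscombe-Dittmann-Fehm \cite{ADF} axiomatized this theory under a weaker hypothesis, and Dittmann \cite{Dit} recently treated valuation rings which are formally smooth over a subfield. In these results, the field of parameters is trivially valued or contains a uniformizer of the ambient field.
\item In all characteristics, Kartas \cite{Kar} allowed the ambient field to be ramified over the parameters, even \textit{infinitely} ramified, provided that the ramification is tame.
\end{itemize}
Our subject is this last result. Its geometric hypothesis is the following:

\begin{ConjR}[Log-Resolution]
If $R$ is an excellent DVR, then every reduced, flat $R$-scheme $X$ of finite type has a blow-up $\tilde X\to X$, with nowhere dense center, such that $\tilde X$ is regular and its special fiber is a strict normal crossings divisor (not necessarily reduced).
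\end{ConjR}

\begin{ThmA}[Kartas]
Assume Conjecture R. Let $(F,v_0)$ be a valued field whose valuation ring is an excellent DVR, and let $(K,v)$, $(L,w)$ be two henselian, tamely ramified extensions of it. Then
\[
\RV(K)\equiv_{\exists,\RV(F)}\RV(L)\quad\Longrightarrow\quad K\equiv_{\exists,F}L\ \text{ in }\Lr .
\]
\end{ThmA}

The extensions may be transcendental, the residue fields imperfect and the value groups of any rank. The relevant definitions are recalled in \S\ref{valsec}.

The proof in \cite{Kar} transfers \textit{points} from $K$ to $L$. It first establishes an RV-Hensel's Lemma, by solving a model case and joining it to a general normal crossings scheme through a common \'etale neighborhood (\S4 \cite{Kar}). Two difficulties remain. The given point may lie in the center of the blow-up, which is handled by induction on dimension. The new point may violate the given inequations, which is handled by a density theorem of Denef-Schoutens (Theorem 2.4 \cite{DS}).

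We transfer the whole \textit{field} generated by a solution. Resolving the ring generated by the solution gives a regular local ring $B\subseteq\Oo_K$, and the center of the blow-up plays no further role. A dimension count provides explicit equations for $B$ (Lemma \ref{equations}). After rescaling one variable, they form a system to which the classical Hensel's Lemma applies. The key point is that the variables which are \textit{not} solved for form a transcendence basis. If they are given algebraically independent values, the resulting map $B\to\Oo_L$ is injective (Proposition \ref{generic}), so it preserves all inequations at once. Since it is also local, we get Theorem A with a predicate for the valuation ring. Beyond basic algebra and model theory, we quote only two textbook results, Facts \ref{dimformula} and \ref{hensel}.

Several ingredients are borrowed. The use of normal crossings together with an embedding of RV-structures comes from \S5.2 \cite{Kar}, as does the observation that tameness makes one multiplicity prime to $p$. Proposition \ref{generic} is an injective version of Kartas's RV-Hensel's Lemma, which we prove without using the latter. Rescaling coordinates is the usual device behind logarithmic forms of Hensel's Lemma, for which see Denef \cite{Denef}. Embedding a function field by lifting a smooth point generically is familiar from the theory of places and large fields (see \cite{Kuh}, Lemma 9 \cite{Fehm} and \S2 \cite{ADF}). Our contribution is to carry out such a generic lifting directly at a normal crossings point, which makes the other steps of the original proof unnecessary.

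\section*{Notation}
\begin{itemize}
\item $R=\Oo_F$ is a DVR with fraction field $F$, uniformizer $\pi$ and residue field $\kappa$ of characteristic $p\geq 0$. It is assumed excellent only where we say so.
\item A local ring $B$ has maximal ideal $\fm_B$ and residue field $k_B$. A bar denotes reduction, both for elements and for polynomials.
\item The valued fields $(K,v)$ and $(L,w)$ extend $(F,v_0)$. They have valuation rings $\Oo_K,\Oo_L$, maximal ideals $\fm_K,\fm_L$ and residue fields $k,l$. The value group of $K$ is $\Gamma$.
\item For tuples $x=(x_1,\dots,x_n)$ and $e=(e_1,\dots,e_n)$, we put $x^e=x_1^{e_1}\cdots x_n^{e_n}$.
\item $\Lr$ is the language of rings and $L_{\Oo}$ is its expansion by a predicate for the valuation ring. By $M\equiv_{\exists,A}N$ we mean that $M$ and $N$ satisfy the same existential sentences with parameters in $A$.
\end{itemize}

\section{Preliminaries from geometry}

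\subsection{Normal crossings}

\begin{definition}
A \textit{chart} over $R$ is a regular local ring $B\supseteq R$ which is a localization of a finitely generated $R$-algebra, together with a factorization
\[
\pi=h\cdot x^e,
\]
where $h\in B^\times$, $x=(x_1,\dots,x_n)$ is a regular system of parameters of $B$, and $e_1,\dots,e_n\geq0$ are integers, not all zero.
\end{definition}

Note that $n=\dim B$ and that $B$ dominates $R$. Like every regular local ring, $B$ is a domain.

\begin{Lemm}\label{charts}
Assume Conjecture R and let $R$ be excellent. Every finite set $S\subseteq\Oo_K$ is contained in a chart $B\subseteq\Oo_K$ with $\fm_B=B\cap\fm_K$.
\end{Lemm}
\begin{proof}
The ring $A=R[S]$ is a domain containing $R$, hence reduced and flat over $R$. Conjecture R gives a blow-up $\tilde X$ of $\Spec A$ along a nonzero ideal $(c_0,\dots,c_r)$. Number the generators so that $vc_0$ is minimal. Then $A'=A[c_1/c_0,\dots,c_r/c_0]$ is contained in $\Oo_K$, and $\Spec A'$ is open in $\tilde X$. The prime $A'\cap\fm_K$ contains $\pi$, so it is a point of the special fiber. The local ring $B$ of $\tilde X$ at this point is a chart, by the definition of strict normal crossings.
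\end{proof}

We will use the dimension formula, which holds over a DVR because a DVR is universally catenary:

\begin{fact}[Theorems 15.6 and 17.9 \cite{Mat}]\label{dimformula}
Let $B\supseteq R$ be a local domain which dominates $R$ and is a localization of a finitely generated $R$-algebra. Then
\[
\dim B+\trdeg_\kappa k_B=1+\trdeg_F\Frac(B).
\]
\end{fact}

\subsection{Equations for a chart}\label{eqsec}
Let $B$ be a chart. Choose a tuple $y=(y_1,\dots,y_m)$ in $B$, with $y_1=h$, such that $B$ is a localization of $R[x,y]$. Let $\fn\subseteq R[X,Y]$ be the preimage of $\fm_B$ under evaluation at $(x,y)$. We then have a surjection $R[X,Y]_\fn\to B$.

\begin{Lemm}\label{equations}
Suppose that $k_B/\kappa$ is finite separable. Then there are $f_1,\dots,f_m\in R[X,Y]$ such that evaluation at $(x,y)$ induces an isomorphism
\[
R[X,Y]_\fn/(f_1,\dots,f_m,\ Y_1X^e-\pi)\cong B
\]
and the matrix $J=\big(\frac{\partial \bar f_j}{\partial Y_i}(0,\bar y)\big)_{1\leq j,i\leq m}$ over $k_B$ is invertible.
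\end{Lemm}
\begin{proof}
We have $k_B=\kappa[\bar y]$. Choose $g_j\in R[Y_1,\dots,Y_j]$ such that $\bar g_j(\bar y_1,\dots,\bar y_{j-1},Y_j)$ is the minimal polynomial of $\bar y_j$ over the field $\kappa[\bar y_1,\dots,\bar y_{j-1}]$. Then $\kappa[Y]/(\bar g_1,\dots,\bar g_m)\cong k_B$, so
\[
\fn=(\pi,X_1,\dots,X_n,g_1,\dots,g_m).
\]
The Jacobian matrix $J_0$ of $\bar g_1,\dots,\bar g_m$ at $\bar y$ is triangular, and its diagonal entries are nonzero by separability.

Each $g_j(y)$ lies in $\fm_B=(x_1,\dots,x_n)$. Clearing denominators, we find $s\in R[X,Y]\setminus\fn$ and $f_1,\dots,f_m\in R[X,Y]$ with
\[
f_j(x,y)=0\qquad\text{and}\qquad f_j\equiv s\,g_j \mod (X_1,\dots,X_n).
\]
Since $\bar g_j(\bar y)=0$, the product rule gives $J=\bar s(0,\bar y)\,J_0$, which is invertible.

Let $C$ be the quotient ring in the statement. It surjects onto $B$, so $\dim C\geq n$. In $C$, the elements $\pi,g_1,\dots,g_m$ belong to $(X_1,\dots,X_n)$, so $\fm_C$ is generated by $n$ elements. Hence $C$ is regular of dimension $n$, and in particular a domain. Its proper quotients have dimension less than $n$, so $C\to B$ is an isomorphism.
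\end{proof}

\section{Valued fields}\label{valsec}

\subsection{RV-structures}\label{rvsec}
Put $\RV(K)=K^\times/(1+\fm_K)\cup\{\infty\}$ and let $\rv:K\to\RV(K)$ be the quotient map, with $\rv(0)=\infty$. As in \cite{Kar}, this set carries multiplication, the constants $1$ and $\infty$, the relation $va\leq vb$ and the relation
\[
\oplus=\{(\rv(a),\rv(b),\rv(a+b)):a,b\in K\}.
\]
The elements of value $0$, together with $\infty$, form a copy of $k$ on which $\oplus$ is the graph of addition. Therefore an embedding $\rho:\RV(K)\to\RV(L)$ over $\RV(F)$ restricts to a field embedding $k\to l$ over $\kappa$.

\begin{Lemm}\label{move}
Suppose that $\trdeg_FL$ is infinite. Any $a_1,\dots,a_n\in L^\times$ can be made algebraically independent over $F$ by multiplying them with suitable elements of $1+\fm_L$.
\end{Lemm}
\begin{proof}
A subfield of $L$ which contains $a_i(1+\fm_L)$ contains $\fm_L\neq0$, and so equals $L$. Having dealt with $a_1,\dots,a_{i-1}$, we may thus pick an element of $a_i(1+\fm_L)$ outside the relative algebraic closure of $F(a_1,\dots,a_{i-1})$ in $L$.
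\end{proof}

\subsection{Tamely ramified extensions}

\begin{definition}[\S3.2 \cite{Kar}]
The extension $K/F$ is \textit{tamely ramified} if $k/\kappa$ is separable and, when $p>0$, the group $\Gamma/\Z v\pi$ has no element of order $p$.
\end{definition}

Here separability means that each finitely generated subextension has a separating transcendence basis.

\section{Generic RV-Hensel's Lemma}

\subsection{Hensel's Lemma}

\begin{fact}[Theorem I.4.2 \cite{Milne}]\label{hensel}
Let $(L,w)$ be henselian and consider $N$ polynomials in $N$ variables over $\Oo_L$. A common zero of their reductions in $l^N$, at which the Jacobian matrix is invertible, lifts to a common zero in $\Oo_L^N$.
\end{fact}

\subsection{Embedding a chart}
Fact \ref{hensel} does not apply directly to the equation $Y_1X^e=\pi$, whose reduction is usually singular at $X=0$. It does apply once we substitute $X=(a_1U,a_2,\dots,a_n)$ for an approximate solution $a$ and divide by $a^e$.

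\begin{Prop}[Generic RV-Hensel's Lemma]\label{generic}
Let $B$ be a chart over $R$, with $\pi=h\cdot x^e$, such that $k_B/\kappa$ is separable and $e_1\neq0$ in $\kappa$. Let $(L,w)$ be henselian with $\trdeg_FL$ infinite. Suppose that $\sigma:k_B\to l$ is a $\kappa$-embedding and that $a_1,\dots,a_n\in\fm_L\setminus\{0\}$ are such that $\pi/a^e$ is a unit with residue $\sigma(\bar h)$. Then there is an injective local $R$-algebra homomorphism $\varphi:B\to\Oo_L$.
\end{Prop}
\begin{proof}
We first reduce to the case where $k_B/\kappa$ is finite. Let $t$ be a tuple in $B$ lifting a separating transcendence basis of $k_B/\kappa$, and let $t'$ be a tuple in $\Oo_L$ lifting $\sigma(\bar t)$. A polynomial in $R[T]\setminus\pi R[T]$ takes unit values at $t$ and at $t'$. Evaluation therefore maps the DVR $R'=R[T]_{(\pi)}$ to $B$ and to $\Oo_L$. Both maps are local and injective, because $\pi$ is a uniformizer of $R'$. Replacing $R$ by $R'$ preserves all hypotheses and makes $k_B/\kappa$ finite separable.

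Now take $y$, $\fn$, $f_j$ and $J$ as in \S\ref{eqsec}. By Lemma \ref{move}, we may assume that $a_2,\dots,a_n$ are algebraically independent over $F$; this does not change the residue of $\pi/a^e$. Consider the following $m+1$ equations over $\Oo_L$ in the unknowns $Y_1,\dots,Y_m,U$:
\begin{equation}\label{system}
\begin{aligned}
f_j(a_1U,a_2,\dots,a_n,Y)&=0\qquad(1\leq j\leq m),\\
Y_1U^{e_1}-\pi/a^e&=0.
\end{aligned}
\end{equation}
Modulo $\fm_L$, they read $\bar f_j(0,Y)=0$ and $Y_1U^{e_1}=\sigma(\bar h)$. The point $(\sigma(\bar y),1)$ is a solution of this reduced system, with invertible Jacobian matrix
\[
\begin{pmatrix}\sigma(J)&0\\ *&e_1\sigma(\bar h)\end{pmatrix}.
\]
By Fact \ref{hensel}, it lifts to a solution $(b,u)$ of \eqref{system} in $\Oo_L$. The $R$-algebra homomorphism
\[
R[X,Y]\to\Oo_L,\qquad X\mapsto(a_1u,a_2,\dots,a_n),\quad Y\mapsto b,
\]
kills $f_1,\dots,f_m$ and $Y_1X^e-\pi$. Its reduction is evaluation at $(0,\sigma(\bar y))$, so the preimage of $\fm_L$ is $\fn$. By Lemma \ref{equations}, it induces a local homomorphism $\varphi:B\to\Oo_L$.

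It remains to see that $\varphi$ is injective. Since $\varphi(x_i)=a_i$ for $i\geq2$, the elements $x_2,\dots,x_n$ are algebraically independent over $F$ and $\varphi$ is injective on $D=R[x_2,\dots,x_n]$. Fact \ref{dimformula} gives $\trdeg_F\Frac(B)=n-1$, so $B$ is algebraic over $D$. Any nonzero $z\in B$ thus divides a nonzero element of $D$, namely the constant term of an equation of least degree for $z$ over $D$. Hence $\varphi(z)\neq0$.
\end{proof}

\section{Theorem A}

\subsection{Restating Theorem A}
Theorem A follows by applying the next statement twice, with the roles of $K$ and $L$ exchanged.

\begin{ThmAp}
Assume Conjecture R and let $\Oo_F$ be an excellent DVR. Let $(K,v)$ be a tamely ramified extension and $(L,w)$ a henselian extension of $(F,v_0)$. Suppose that every existential sentence over $\RV(F)$ which holds in $\RV(K)$ also holds in $\RV(L)$. Then every existential $L_\Oo$-sentence over $F$ which holds in $K$ also holds in $L$.
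\end{ThmAp}

\subsection{Proof of Theorem A\texorpdfstring{$'$}{'}}
Passing to an elementary extension, we may assume that $(L,w)$, and hence $\RV(L)$, is $|K|^+$-saturated. Then $|L|>|F|$, so $\trdeg_FL$ is infinite. By hypothesis, the quantifier-free diagram of $\RV(K)$ over $\RV(F)$ is finitely satisfiable in $\RV(L)$. Saturation gives an embedding $\rho:\RV(K)\to\RV(L)$ over $\RV(F)$. Let $\sigma:k\to l$ be its restriction to the residue field (\S\ref{rvsec}).

Suppose that $K\models\psi(z)$, where $z$ is a tuple in $K$ and $\psi(Z)$ is a Boolean combination of conditions $q(Z)=0$ and $q(Z)\in\Oo$ with $q\in F[Z]$. Let $\Sigma\subseteq K$ be the finite set consisting of the coordinates of $z$ and the values $q(z)$ of these polynomials. Apply Lemma \ref{charts} to
\[
S=(\Sigma\cap\Oo_K)\cup\{1/c:c\in\Sigma\setminus\Oo_K\}
\]
to get a chart $B\subseteq\Oo_K$, with $\pi=h\cdot x^e$. We check the hypotheses of Proposition \ref{generic}:
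\begin{enumerate}
\item The extension $k_B/\kappa$ is separable, since $k_B\subseteq k$.
\item Some $e_i$ is nonzero in $\kappa$, and we renumber so that $i=1$. Indeed, otherwise $p>0$ divides every $e_i$. Then $v\pi=\sum_ie_i\,vx_i=p\gamma$ for some $\gamma\in\Gamma$, and $\gamma$ has order $p$ in $\Gamma/\Z v\pi$, contrary to tameness.
\item Choose $a_i\in L$ with $\rv(a_i)=\rho(\rv(x_i))$. Then $a_i\in\fm_L\setminus\{0\}$, because $x_i\in\fm_K\setminus\{0\}$. Moreover,
\[
\rv(\pi/a^e)=\rho(\rv(\pi/x^e))=\rho(\rv(h)),
\]
so $\pi/a^e$ is a unit with residue $\sigma(\bar h)$.
\end{enumerate}
We obtain an injective local $R$-algebra homomorphism $\varphi:B\to\Oo_L$. It extends to an $F$-embedding into $L$ of the field $\Frac(B)$, which contains $\Sigma$. Thus $q(z)=0$ if and only if $q(\varphi(z))=0$. If $c\in\Sigma\cap\Oo_K$, then $c\in B$, so $\varphi(c)\in\Oo_L$. If $c\in\Sigma\setminus\Oo_K$, then $1/c\in\fm_B$, so $\varphi(c)\notin\Oo_L$. Every atomic subformula of $\psi$ therefore has the same truth value at $z$ and at $\varphi(z)$, and $L\models\psi(\varphi(z))$. \qed

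\subsection{A remark on the hypotheses}

\begin{rem}
Conjecture R and excellence were used only to obtain the conclusion of Lemma \ref{charts}, which is a form of local uniformization for $v$. We claim no novelty for the idea that a local form of resolution is enough. As reported in \cite{Kar} and \S2 \cite{ADF}, variants of Kartas's arguments based on local uniformization appear in his thesis (\S5.6 \cite{Thesis}).
\end{rem}

\section{Applications}

\subsection{Decidability}
The decidability results of \S6.1 \cite{Kar} use Theorem A only through its statement, so they may be based on the proof above. They include, under Conjecture R, the existential decidability of the maximal tamely ramified extensions of $\Q_p$ and of $\F_p(\!(t)\!)$, the latter with a constant for $t$.

\subsection{Immediate extensions}
Theorem A$'$ also gives the existential closedness results of \S6.2 \cite{Kar} directly in the language of valued fields.

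\begin{cor}
Assume Conjecture R. Let $L$ be a tamely ramified algebraic extension of $\Q_p$ or $\F_p(\!(t)\!)$. Then $L$ is existentially closed, in the language $L_\Oo$, in every immediate extension $K$.
\end{cor}
\begin{proof}
The parameters of a given sentence lie in a finite subextension $F$ of $L$. The DVR $\Oo_F$ is complete, hence excellent. Its residue field is perfect and each element of $\Gamma/\Z v\pi$ has finite order prime to $p$, so $K/F$ is tamely ramified. As $L$ is henselian and $\RV(K)=\RV(L)$, Theorem A$'$ applies.
\end{proof}

\end{document}
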